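\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\def\a{{\mathfrak{a}}} \def\m{{\mathfrak{m}}} \def\O{{\mathcal{O}}}
\def\Z{{\mathbb{Z}}} \def\Q{{\mathbb{Q}}} \def\R{{\mathbb{R}}}
\def\PP{{\mathbb{P}}} \def\AA{{\mathbb{A}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Div}{div}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{cl}{Claim}

\title{On F-pure thresholds which no divisor computes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13A35, 14B05}

\begin{document}

\begin{abstract}
In every dimension at least three, we construct a normal singularity which has positive log discrepancy along every divisor but is not of klt type. Its reductions to large characteristic are F-pure. The log canonical threshold and the F-pure thresholds of its maximal ideal all vanish, and the vanishing is caused by valuations with irrational weights. In dimension at least four the singularity can be chosen to be rational.
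\end{abstract}

\maketitle

\section*{Introduction}
On a $\Q$-Gorenstein log canonical variety $X$, the log canonical threshold $\mathrm{lc}(\a)$ of an ideal $\a$ is always computed by a divisor over $X$. Takagi and Watanabe \cite{TW} defined its counterpart in characteristic $p>0$, the F-pure threshold $\mathrm{c}(\a)$, and compared the two invariants using the work of Hara and Yoshida \cite{HY}. The inequality $\mathrm{c}(\a)\le\mathrm{lc}(\a)$ goes back to an argument of Hara and Watanabe \cite{HW}, in which the computing divisor is reduced modulo $p$.

The F-pure threshold needs no $\Q$-Gorenstein hypothesis, and de Fernex and Hacon \cite{dFH} have since defined log discrepancies $A_X(E)$ and log canonical thresholds on all normal varieties. In this generality a basic case of the comparison is open. Hara and Watanabe \cite[Problem 5.3.1]{HW} asked whether a singularity with strongly F-regular reductions is of klt type. The answer is positive for cones over surfaces \cite{GT} and when the anticanonical algebra is finitely generated \cite{CEMS}. Ajit and Apsley \cite{AA} recently gave a positive answer when the F-signatures of the reductions are bounded away from zero.

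To extend the classical argument, one would first look for a divisor $E$ with $A_X(E)\le 0$ over a singularity which is not of klt type. We show that there may be none.

\begin{mainthm}
For every $d\ge 3$ there is a $d$-dimensional normal complex singularity $x\in X$, defined over $\Q$, with the following properties.
\begin{enumerate}
\item For any prime divisors $E_1,\dots,E_s$ over $X$, there is a boundary $\Delta$ such that $(X,\Delta)$ is lc, is klt away from $x$, and has positive log discrepancy along each $E_\nu$. In particular, $A_X(E)>0$ for every $E$.
\item The maximal ideal $\m$ of $x$ has $\mathrm{lc}(\m)=0$, so $X$ is not of klt type at $x$.
\item For all large $p$, the reduction of $\O_{X,x}$ modulo $p$ is F-pure, and the F-pure threshold of its maximal ideal is zero.
\end{enumerate}
The singularity can be chosen to be isolated and not rational. If $d\ge4$, it can instead be chosen to be rational.
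\end{mainthm}

This falls short of settling the problem of Hara and Watanabe. Our examples agree with a positive answer, but they show that no proof of it can proceed by reducing a single divisor.

Boucksom, de Fernex, Favre and Urbinati \cite{BFFU} characterized multiplier ideals on normal varieties in terms of all real valuations, and Canton \cite{Ca} characterized strong F-regularity in terms of semivaluations. By the Main Theorem, positivity on divisorial valuations cannot replace the criterion of \cite{BFFU}, even for deciding whether the multiplier ideal is trivial. Jonsson and Musta\c{t}\u{a} \cite{JM} observed that the threshold of an arbitrary graded sequence of ideals need not be computed by a divisor. Urbinati \cite{Ur} found a singularity which is canonical but not of klt type; there canonicity is measured by a different, larger discrepancy. The closest example known to us is due to Zhang \cite{Zh}: it has $A_X(E)\ge0$ for all $E$ but no lc boundary.

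In Section 2 we introduce the singularities, which arise by contracting a cycle of rational curves, and study their rational functions. The construction is modelled on the cusps of Hirzebruch \cite{Hi} and Tsuchihashi \cite{Ts}, except that the contraction is small. In Section 3 we compute the F-pure threshold in characteristic $p>0$ (Theorem \ref{char p}). In Section 4 we treat characteristic zero (Theorem \ref{char 0}) and obtain rational singularities as quotients by an involution (Proposition \ref{rational}).

\section{Preliminaries}
All varieties are defined over an algebraically closed field $k$.

\subsection{Log canonical threshold on a normal variety}
Let $x$ be a closed point of a normal affine variety $X$ of characteristic zero. A \textit{boundary} is an effective $\Q$-divisor $\Delta$ such that $K_X+\Delta$ is $\Q$-Cartier. For a prime divisor $E$ over $X$, we write $a(E;X,\Delta)$ for the \textit{log} discrepancy. We refer to \cite{KM} for singularities of pairs and to \cite{dFH} for the following notions.

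\begin{dfn}
\begin{enumerate}
\item[(i)] We set $A_X(E)=\sup_\Delta a(E;X,\Delta)$, where $\Delta$ runs over all boundaries.
\item[(ii)] We say that $X$ is \textit{of klt type} at $x$ if $(X,\Delta)$ is klt near $x$ for some boundary $\Delta$.
\item[(iii)] Suppose that some $(X,\Delta)$ is lc near $x$. Then $\mathrm{lc}(\a)$ is the supremum of all $t\ge0$ such that $((X,\Delta);\a^t)$ is lc near $x$ for some boundary $\Delta$.
\end{enumerate}
\end{dfn}

If $X$ is of klt type at $x$, then $\mathrm{lc}(\m)>0$.

\subsection{F-pure threshold}
Let $(R,\m)$ be the local ring at a closed point of a normal variety of characteristic $p>0$, and write $q=p^e$. An additive map $\psi:R\to R$ is \textit{$p^{-e}$-linear} if $\psi(r^qg)=r\psi(g)$ for all $r,g\in R$.

\begin{dfn}[\cite{TW}]
The pair $(R,\a^t)$ is \textit{F-pure} if, for all large $e$, some $p^{-e}$-linear map sends an element of $\a^{\lfloor t(q-1)\rfloor}$ to $1$. When $R$ is F-pure, $\mathrm{c}(\a)$ is the supremum of all such $t$.
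\end{dfn}

We use the standard description of these maps by the Cartier operator $\mathcal C$ on rational top forms.

\begin{lem}[\textup{see \cite[\S1.3]{BK}, \cite{HW}}]\label{duality}
Let $\Omega$ be a nonzero rational top form with divisor $-B$ on $\Spec R$, and put $\phi_e(g)=\mathcal C^e(g\Omega)/\Omega$. Then the $p^{-e}$-linear maps $R\to R$ are exactly the maps $g\mapsto\phi_e(fg)$ with $f\in R((q-1)B)$.
\end{lem}

\subsection{Monomial valuations}
Let $D$ be a reduced simple normal crossing (snc) divisor on a smooth $d$-fold $Y$. Let $P$ be a point lying on $d$ components of $D$, with local equations $y_0,\dots,y_{d-1}$. A nonzero rational function $f$ whose poles near $P$ lie on $D$ has a Laurent expansion $f=\sum_b f_b\,y^b$ with $f_b\in k$. For $w\in\R^d_{\ge0}$, the formula
$$\val_w(f)=\min\{\langle w,b\rangle \mid f_b\ne0\}$$
defines a valuation, and $\val_w(f)$ is continuous in $w$. The valuation depends only on its center and on the weights of the components containing that center. It is a multiple of a divisorial valuation when $w$ is rational and nonzero. In characteristic zero, the divisors $E$ with $a(E;Y,D)=0$ whose center contains $P$ are exactly those with $\ord_E=\val_w$ for a primitive integral $w$. See \cite[\S3, \S5]{JM}.

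\section{Contractions of cycles of rational curves}
Fix $d\ge3$ and positive integers $c_1,\dots,c_{d-1}$ with $\sum_l c_l>2$. The indices of $D_i$, $C_i$ and $P_i$ below are read modulo $d+1$.

\begin{dfn}\label{cycle}
A closed point $x$ of a $d$-dimensional normal affine variety $X$ is a \textit{cycle singularity of type $(c_1,\dots,c_{d-1})$} if there are a projective birational morphism $\pi:Y\to X$ with $Y$ smooth and an snc divisor $D=D_0+\dots+D_d$ on $Y$ satisfying the following conditions.
\begin{enumerate}
\item[(i)] Each $C_i=D_{i+1}\cap\dots\cap D_{i+d-1}$ is isomorphic to $\PP^1$, and each $P_i=D_i\cap C_i$ is a single point.
\item[(ii)] The fiber $\pi^{-1}(x)$ has support $C=C_0\cup\dots\cup C_d$, and $\pi$ is an isomorphism over $X\setminus\{x\}$.
\item[(iii)] $D_{i+l}\cdot C_i=-c_l$ for $1\le l\le d-1$.
\item[(iv)] $K_Y+D\sim0$.
\end{enumerate}
\end{dfn}

The curve $C_i$ meets $D_i$ transversally at $P_i$ and $D_{i+d}$ transversally at $P_{i+1}$. Thus $C$ is a cycle of rational curves with nodes $P_i$. Since $\pi$ contracts no divisor, $D_X=\pi_*D$ satisfies $K_X+D_X\sim0$ and $\pi^*(K_X+D_X)=K_Y+D$.

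\begin{rmk}\label{ideal}
Call two indices $a,b$ \textit{distant} if $a-b\not\equiv0,\pm1 \pmod{d+1}$. In local coordinates one sees that the ideal sheaf of the reduced curve $C$ is
$$I=\sum_{a,b\ \mathrm{distant}}\O_Y(-D_a-D_b).$$
At most one of two distant indices lies in $\{i-1,i\}$, so $-(D_a+D_b)\cdot C_i\ge\min_l c_l-1\ge0$. Hence each vector bundle $I^r/I^{r+1}$ on $C$ restricts to a globally generated bundle on every $C_i$.
\end{rmk}

The behavior of a cycle singularity is governed by the polynomial
$$\chi(t)=t^d-c_{d-1}t^{d-1}-\dots-c_1t+1.$$
We have $\chi(0)>0$ and $\chi(1)<0$. By Descartes' rule of signs, $\chi$ has exactly two positive roots $\lambda_-<1<\lambda_+$. Write
$$\chi(t)=(t-\lambda_+)(t-\lambda_-)\gamma(t),\qquad \gamma(t)=\gamma_0+\gamma_1t+\dots+\gamma_{d-2}t^{d-2}.$$

\begin{lem}\label{roots}
All the $\gamma_l$ are positive, and every complex root $\mu$ of $\gamma$ satisfies $\lambda_-<|\mu|<\lambda_+$.
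\end{lem}
\begin{proof}
Write $\chi(t)/(t-\lambda_-)=t^{d-1}-\sum_{l=0}^{d-2}h_lt^l$. Then $h_{d-2}=c_{d-1}-\lambda_->0$ and $h_{l-1}=c_l+\lambda_-h_l$ for $1\le l\le d-2$, so all the $h_l$ are positive. Since $\lambda_+\gamma_0=h_0$ and $\lambda_+\gamma_l=\gamma_{l-1}+h_l$, so are all the $\gamma_l$.

Suppose that $\gamma(\mu)=0$ and $|\mu|\ge\lambda_+$. We have
$$\sum_l h_l\mu^{l-d+1}=1=\sum_l h_l\lambda_+^{l-d+1},$$
and each term on the left is bounded in absolute value by the corresponding term on the right. The terms therefore agree, and $l=d-2$ gives $\mu=\lambda_+$. This is impossible, because $\gamma$ has no positive root. The same argument applied to $t^d\chi(1/t)$ gives $|\mu|>\lambda_-$.
\end{proof}

We shall need cycle singularities with $\gamma\notin\Q[t]$.

\begin{eg}[dimension three]\label{ex3}
On $\AA^4=\AA^2\times\AA^2$ consider
$$\Phi=(x_0y_1+x_1y_0^2)(x_1y_0+x_0y_1^2)+(x_0y_0+x_1^2y_1)(x_1y_1+x_0^2y_0)-x_0x_1y_0y_1.$$
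In any characteristic, the normalization of $\{\Phi=0\}$ has a single point over the origin, and this point is a cycle singularity of type $(1,2)$. Here $\chi(t)=t^3-2t^2-t+1$ is irreducible over $\Q$, so $\gamma\notin\Q[t]$.
\end{eg}
\begin{proof}
Let $T$ be the product of the blow-ups of the two planes at their origins. We use homogeneous coordinates $x_j=\xi s_j$ and $y_j=\eta t_j$, where $\xi=0$ and $\eta=0$ are the exceptional divisors. Let $Y\subset T$ be defined by
\begin{align*}
\Phi/(\xi\eta)^2={}&(s_0t_1+\eta s_1t_0^2)(s_1t_0+\eta s_0t_1^2)\\
&+(s_0t_0+\xi s_1^2t_1)(s_1t_1+\xi s_0^2t_0)-s_0s_1t_0t_1.
\end{align*}
The fiber of $Y\to\AA^4$ over the origin is $C=\{s_0s_1t_0t_1=0\}\subset\PP^1\times\PP^1$. On $Y$ we have $\{\xi=0\}=D_0+D_2$ and $\{\eta=0\}=D_1+D_3$, where
\begin{align*}
D_0&=\{\xi=s_0t_1+\eta s_1t_0^2=0\}, & D_1&=\{\eta=s_0t_0+\xi s_1^2t_1=0\},\\
D_2&=\{\xi=s_1t_0+\eta s_0t_1^2=0\}, & D_3&=\{\eta=s_1t_1+\xi s_0^2t_0=0\}.
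\end{align*}
These equations show that all other fibers of $Y\to\AA^4$ are finite. They also show that $C_0,C_1,C_2,C_3$ are the components $t_0=0$, $s_1=0$, $t_1=0$, $s_0=0$ of $C$, in this order.

At a smooth point of $C$, the variety $Y$ is smooth and $\xi,\eta$ are part of a system of coordinates. At the node $s_0=t_0=0$, in the chart $s_1=t_1=1$, the equation of $Y$ is
$$(s_0+\eta t_0^2)(t_0+\eta s_0)+\xi(1+s_0^3t_0^2+\xi s_0^2t_0)=0.$$
So $Y$ is smooth there, and $D_0,D_1,D_2$ are cut out by the coordinates $s_0+\eta t_0^2$, $\eta$, $t_0+\eta s_0$. The substitution $(x_0,x_1,y_0,y_1)\mapsto(y_0,y_1,x_1,x_0)$ preserves $\Phi$ and permutes the $D_j$ cyclically, which takes care of the other nodes.

Restrict to a small affine neighborhood of the origin, and let $\pi:Y\to X$ be the Stein factorization. Then (i) and (ii) hold. The divisors $D_0+D_2$ and $D_1+D_3$ have degrees $-1$ and $0$ on $C_0$, while $D_0\cdot C_0=D_3\cdot C_0=1$. Hence $D_1\cdot C_0=-1$ and $D_2\cdot C_0=-2$, and (iii) follows by symmetry. Finally, for $G=\{\xi\eta=0\}\subset T$ we have $K_T\sim G$ and $Y\sim-2G$, so (iv) follows by adjunction.
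\end{proof}

\begin{eg}[higher dimension]\label{ex4}
Let $d\ge4$ and assume that the characteristic is not $3$. In $\PP^d$ with coordinates $z_0,\dots,z_d$, let $L$ be the union of the $d+1$ lines $\{z_{i+1}=\dots=z_{i+d-1}=0\}$. Blow up the set $Z$ of $3(d+1)$ points cut out on $L$ by $Q=z_0^3+\dots+z_d^3$. Then the strict transform $C$ of $L$ contracts to a cycle singularity of type $(2,\dots,2)$, and $\gamma\notin\Q[t]$.
\end{eg}
\begin{proof}
Let $\overline Y$ be the blow-up and $D_j$ the strict transform of $\{z_j=0\}$. Each line carries three points of $Z$, and each point of $Z$ lies on exactly $d-1$ coordinate hyperplanes. This gives (i), (iii) and (iv).

The ideal sheaf of $Z$ is generated by $Q$ and the cubics $z_az_bz_l$ with $a,b$ distant. These cubics define a morphism from $\overline Y$ to a projective space, and $C$ is the fiber over the point at which only the coordinate $Q$ is nonzero. For distant $a,b$, the divisor $-D_a-D_b$ is ample on $C$, hence relatively ample over an affine neighborhood of that point. A curve contracted over this neighborhood therefore lies in every $D_a\cup D_b$, and so in $C$. The Stein factorization over this neighborhood satisfies (ii).

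Since $\chi$ is palindromic, $\lambda_+\lambda_-=1$. Since $\chi(3)=4$, we have $\lambda_+<3$, so $2<\lambda_++\lambda_-<10/3$. If $\gamma$ were rational, the algebraic integer $\lambda_++\lambda_-$ would be rational, hence equal to $3$. Substituting $\lambda_+$ in
$$(t-1)\chi(t)=t^d(t-3)+3t-1$$
would then give $\lambda_+^{d-1}=\lambda_+^2$, which is false for $d\ge4$.
\end{proof}

For the rest of this section, $x\in X$ is any cycle singularity. Let $\zeta_i$ be the monomial valuation centered on $C_i$ with weights $\gamma_0,\dots,\gamma_{d-2}$ on $D_{i+1},\dots,D_{i+d-1}$. By Lemma \ref{roots} the weights are positive, so $\zeta_i(\m)>0$. The first of our two main propositions is a maximum principle around the cycle.

\begin{prop}\label{no pole}
Let $f$ be a nonzero rational function whose poles near $C$ lie on $D$. Then $\zeta_i(f)\ge0$ for every $i$.
\end{prop}
\begin{proof}
Fix $i$. The initial form of $f$ with respect to $\zeta_i$ is a nonzero rational section of
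$$\bigoplus_b\O_Y\bigl(-b_1D_{i+1}-\dots-b_{d-1}D_{i+d-1}\bigr)\big|_{C_i},$$
where $b=(b_1,\dots,b_{d-1})$ runs over the integer vectors with $\sum_{l=0}^{d-2}\gamma_lb_{l+1}=\zeta_i(f)$. It is regular away from $P_i$ and $P_{i+1}$. Choose $b$ for which the component $s$ of the initial form is nonzero, and put $b_0=\ord_{P_i}(s)$ and $b_d=\ord_{P_{i+1}}(s)$. The corresponding line bundle has degree $\sum_l c_lb_l$, so
\begin{equation}\label{degree}
b_0+b_d\le c_1b_1+\dots+c_{d-1}b_{d-1}.
\end{equation}

The exponent $(b_0,\dots,b_{d-1})$ occurs in the expansion of $f$ at $P_i$, and the exponent $(b_1,\dots,b_d)$ occurs in its expansion at $P_{i+1}$. Therefore
$$\zeta_{i-1}(f)\le\sum_{l=0}^{d-2}\gamma_lb_l,\qquad \zeta_{i+1}(f)\le\sum_{l=0}^{d-2}\gamma_lb_{l+2}.$$
Using the factorization of $\chi$ and then \eqref{degree}, we obtain
$$\zeta_{i+1}(f)-(\lambda_++\lambda_-)\zeta_i(f)+\lambda_+\lambda_-\zeta_{i-1}(f)\le b_0+b_d-\sum_{l=1}^{d-1}c_lb_l\le0.$$
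Now take $i$ for which $\zeta_i(f)$ is smallest. Then $(1-\lambda_+)(1-\lambda_-)\zeta_i(f)\le0$. As $\lambda_-<1<\lambda_+$, this means that $\zeta_i(f)\ge0$.
\end{proof}

The second says that the situation is reversed for all rational weights. We sum a monomial over the deck transformations of the universal cover of $C$, as one does for cusps. The trivialization of line bundles along the cover is in the spirit of \cite{NXY}.

\begin{prop}\label{pole}
Assume that $\gamma\notin\Q[t]$. Let $\val_w$ be the monomial valuation at $P_i$ with weights $w_0,\dots,w_{d-1}$ on $D_i,\dots,D_{i+d-1}$, where $0\ne w\in\Q^d_{\ge0}$. Then there are an integer $N>0$ and $f\in H^0(Y,\O_Y(ND))$ such that $\val_w(f)<0$.
\end{prop}
\begin{proof}
Consider sequences $u=(u_n)_{n\in\Z}$ satisfying
\begin{equation}\label{recurrence}
u_n+u_{n+d}=c_1u_{n+1}+\dots+c_{d-1}u_{n+d-1}.
\end{equation}
Regard $i$ as an integer, and put $\ell(u)=\sum_{l=0}^{d-1}w_lu_{i+l}$.

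\begin{cl}
There is an integral solution $u$ of \eqref{recurrence} such that $\ell(u)<0$ and $u_n\to+\infty$ as $|n|\to\infty$.
\end{cl}
\begin{proof}[Proof of Claim]
Let $S$ be the shift operator. Every real solution is uniquely of the form
$$u_n=\alpha\lambda_+^n+\beta\lambda_-^n+u'_n,\qquad \gamma(S)u'=0.$$
By Lemma \ref{roots}, it tends to $+\infty$ in both directions when $\alpha,\beta>0$.

The polynomial $w(t)=\sum_l w_lt^l$ is not divisible by $\gamma$. Otherwise the rational polynomial $\gcd(w,\chi)$, which has degree less than $d$, would be $\gamma$ or $\chi/(t-\lambda_\pm)$. The first case is excluded by assumption. The second is excluded because a rational root of $\chi$ must be $\pm1$.

Hence $w(S)$ is nonzero on $\ker\gamma(S)$. Since this kernel is stable under shifts, it contains some $u'$ with $\ell(u')<0$. Taking $\alpha,\beta>0$ small, we get a real solution with $\alpha>0$, $\beta>0$ and $\ell(u)<0$. These conditions define an open cone. The integral solutions form a full lattice, because the extreme coefficients of $\chi$ are $1$. So the cone contains an integral solution.
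\end{proof}

Let $\widetilde C\to C$ be the infinite cyclic \'etale cover. It is a chain of rational curves $\widetilde C_n$, $n\in\Z$, with $\widetilde C_n$ lying over $C_n$. It extends uniquely to an \'etale cover $\widetilde C^{(r)}\to C^{(r)}$ of each thickening $C^{(r)}=V(I^{r+1})$.

The set $D_j\cap C$ is a chain of $d-1$ curves. Its preimage is therefore the disjoint union of the chains $\widetilde C_{n-d+1}\cup\dots\cup\widetilde C_{n-1}$ with $n\equiv j \pmod{d+1}$. On the formal scheme $\widetilde{\mathfrak Y}=\varinjlim\widetilde C^{(r)}$, the pullback of $D_j$ splits accordingly as a locally finite sum $\sum_{n\equiv j}\widetilde D_n$ of Cartier divisors. Put
$$\mathcal L=\O_{\widetilde{\mathfrak Y}}\Bigl(-\sum_{n\in\Z}u_n\widetilde D_n\Bigr).$$
By \eqref{recurrence}, $\mathcal L$ has degree zero on every $\widetilde C_n$, so it is trivial on $\widetilde C$.

If a vector bundle $\mathcal E$ on $\widetilde C$ is globally generated on each component, then $H^1(\widetilde C,\mathcal E)=0$. Indeed, $H^1$ vanishes on each component. Moreover, sections on the components with prescribed differences at the nodes can be chosen one after another, moving outward from $\widetilde C_0$. By Remark \ref{ideal}, this vanishing applies to the pullback of every $I^r/I^{r+1}$. Thus a trivialization of $\mathcal L|_{\widetilde C}$ lifts successively to all thickenings, and $\mathcal L$ has a nowhere vanishing section $g$.

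Choose $N>0$ with $u_n\ge-N$ for all $n$, and regard $g$ as a section of the pullback of $\O_Y(ND)$. Since $u_n\to+\infty$, its restriction to $\widetilde C^{(r)}$ is supported on finitely many components. We may therefore sum it over the sheets of the cover. This gives an element
$$\widehat f\in\varprojlim_r H^0\bigl(C^{(r)},\O_Y(ND)|_{C^{(r)}}\bigr).$$
If $y_l$ is a local equation of $D_{i+l}$, then the expansion of $\widehat f$ at $P_i$ is
$$\widehat f=\sum_{n\equiv i\ (\mathrm{mod}\ d+1)}\varepsilon_n\,y_0^{u_n}y_1^{u_{n+1}}\cdots y_{d-1}^{u_{n+d-1}},$$
where the $\varepsilon_n$ are units of $\widehat\O_{Y,P_i}$.

The exponent vectors in this sum are pairwise distinct, for otherwise $u$ would be periodic. Among the finitely many which are componentwise at most $(u_i,\dots,u_{i+d-1})$, choose a minimal one, $b$. No other summand contains the monomial $y^b$, so $y^b$ occurs in $\widehat f$. Also $\langle w,b\rangle\le\ell(u)<0$.

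By the theorem on formal functions, for every $r$ there is $f\in H^0(Y,\O_Y(ND))$ which agrees with $\widehat f$ on $C^{(r)}$. For large $r$ the monomial $y^b$ occurs in $f$, and hence $\val_w(f)<0$.
\end{proof}

\section{F-pure threshold in characteristic $p>0$}

The maximum principle alone determines the F-pure threshold.

\begin{thm}\label{char p}
Let $(R,\m)$ be the local ring of a cycle singularity of characteristic $p>0$. Then $R$ is F-pure, and every $p^{-e}$-linear map $R\to R$ sends $\m$ into $\m$. In particular, $\mathrm{c}(\m)=0$ and $R$ is not strongly F-regular.
\end{thm}
\begin{proof}
Choose a rational top form $\Omega$ on $Y$ with divisor $-D$, and define $\phi_e$ as in Lemma \ref{duality}. At $P_0$ we can write $\Omega=\varepsilon\,\Omega_0$, where $\varepsilon$ is a unit and $\Omega_0=d\log y_0\wedge\dots\wedge d\log y_{d-1}$. The operator $\mathcal C^e$ sends $y^b\Omega_0$ to $y^{b/q}\Omega_0$ if $b\in q\Z^d$, and to zero otherwise.

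It follows that $\phi_e(1)\in R$ does not vanish at $P_0$. So it is a unit of $R$, and $R$ is F-pure. It also follows that
$$\zeta_0(\phi_e(h))\ge\zeta_0(h)/q$$
for every rational function $h$ whose poles near $P_0$ lie on $D$.

Let $\psi:R\to R$ be a nonzero $p^{-e}$-linear map. By Lemma \ref{duality}, $\psi(g)=\phi_e(fg)$ for some $f\in R((q-1)D_X)$. Since $\pi$ contracts no divisor, the poles of $f$ near $C$ lie on $D$. Proposition \ref{no pole} gives $\zeta_0(f)\ge0$. For $g\in\m$ we conclude that $\zeta_0(\psi(g))\ge\zeta_0(g)/q>0$, that is, $\psi(g)\in\m$.
\end{proof}

\section{Log canonical threshold in characteristic zero}
In this section $k$ has characteristic zero.

\begin{thm}\label{char 0}
Let $x\in X$ be a cycle singularity.
\begin{enumerate}
\item The pair $(X,D_X)$ is lc and $\mathrm{lc}(\m)=0$. The singularity is neither of klt type nor rational.
\item If $\gamma\in\Q[t]$, then $A_X(E)=0$ for some prime divisor $E$ over $X$.
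\item If $\gamma\notin\Q[t]$, then for any prime divisors $E_1,\dots,E_s$ over $X$ there is a boundary $\Delta$ such that $(X,\Delta)$ is lc, is klt away from $x$, and satisfies $a(E_\nu;X,\Delta)>0$ for all $\nu$.
\end{enumerate}
\end{thm}
\begin{proof}
The pair $(X,D_X)$ is lc because its crepant pullback $(Y,D)$ is snc. Let $\Delta$ be any boundary. Some multiple $N(\Delta-D_X)$ is principal near $x$, so there
$$\Delta=D_X+\tfrac1N\Div(f).$$
Since $\Delta$ is effective, the poles of $f$ near $C$ lie on $D$. For every prime divisor $E$ centered at $x$,
\begin{equation}\label{discrepancy}
a(E;X,\Delta)=a(E;Y,D)-\tfrac1N\ord_E(f).
\end{equation}

(1) Suppose that $((X,\Delta);\m^t)$ is lc near $x$. Apply \eqref{discrepancy} to the monomial valuations centered on $C_0$ with positive rational weights $w$. This gives
$$-\tfrac1N\val_w(f)\ge t\val_w(\m).$$
Letting $w$ tend to $(\gamma_0,\dots,\gamma_{d-2})$ and using Proposition \ref{no pole}, we get $0\ge t\,\zeta_0(\m)$. Thus $t=0$. Hence $\mathrm{lc}(\m)=0$, and $X$ is not of klt type at $x$.

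The fibers of $\pi$ have dimension at most one, so $R^1\pi_*\O_Y$ surjects onto $H^1(C,\O_C)\cong k$. Therefore the singularity is not rational.

(2) In this case $\zeta_0$ is a multiple of some $\ord_E$ with $a(E;Y,D)=0$. By \eqref{discrepancy} and Proposition \ref{no pole}, $a(E;X,\Delta)\le0$ for every boundary $\Delta$. Equality holds for $\Delta=D_X$.

(3) Suppose that $E_\nu$ is centered at $x$ and $a(E_\nu;Y,D)=0$. Its center on $Y$ is some $C_i$ or $P_i$, so $\ord_{E_\nu}$ is a monomial valuation at $P_i$ with integral weights. Proposition \ref{pole} gives a function $f_\nu$ with poles on $D$ such that $\ord_{E_\nu}(f_\nu)<0$.

Take $N\ge2$ so large that all these $f_\nu$ lie in
$$H^0(Y,\O_Y(ND))=H^0(X,\O_X(ND_X)).$$
Let $V$ be a finite-dimensional subspace which contains $1$ and the $f_\nu$, and which generates $\O_X(ND_X)$. For a general $g\in V$, put $\Delta=D_X+\frac1N\Div(g)$. This is a boundary. On the smooth variety $X\setminus\{x\}$, the divisor $N\Delta$ is smooth by Bertini's theorem, so $(X,\Delta)$ is klt there.

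Let $W\to Y$ be a log resolution of $D$ and of the base ideal of $V$, and let $K_W+D_W$ be the pullback of $K_Y+D$. Write $\Div_W(g)=H-F$, where $H$ is a general member of a free linear system and $F$ is independent of $g$. Since $1\in V$, the divisor $F$ is effective. The pullback of $K_X+\Delta$ is
$$K_W+D_W+\tfrac1NH-\tfrac1NF.$$
The divisor added to $K_W$ has snc support and coefficients at most one. So $(X,\Delta)$ is lc.

Finally, as $g$ is general, $\ord_{E_\nu}(g)=\min_{h\in V}\ord_{E_\nu}(h)\le0$ for all $\nu$. The inequality is strict when $E_\nu$ is centered at $x$ and $a(E_\nu;Y,D)=0$. By \eqref{discrepancy}, $a(E_\nu;X,\Delta)>0$ for every $E_\nu$ centered at $x$. For the other $E_\nu$ this holds because the pair is klt away from $x$.
\end{proof}

The class in $H^1(C,\O_C)$ which prevents rationality can be removed by folding the cycle in half.

\begin{prop}\label{rational}
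Let $x\in X$ be the singularity of Example \ref{ex4}, with $X$ chosen stable under the involution $\iota:z_j\mapsto z_{-j}$. Let $x'$ be the image of $x$ in $X'=X/\iota$. Then $X'$ has rational singularities, and $x'\in X'$ has properties $(1)$--$(3)$ of the Main Theorem.
\end{prop}
\begin{proof}
Since $d\ge4$, both eigenspaces of $\iota$ on $k^{d+1}$ have dimension at least two. So the fixed locus in $\PP^d$ has codimension at least two and has no isolated point. Consequently $\iota$ fixes no divisor of $Y$ pointwise, and $X\to X'$ is \'etale in codimension one.

Boundaries on $X'$ therefore correspond to $\iota$-invariant boundaries on $X$. The log discrepancies along corresponding divisors differ by a ramification index (see the proof of \cite[Proposition 5.20]{KM}). A boundary on $X'$ giving a positive threshold to the maximal ideal of $x'$ would pull back to one giving a positive threshold to $\m$. So property (2) follows from Theorem \ref{char 0} (1). For property (1), apply Theorem \ref{char 0} (3) to divisors lying over the given ones, and descend the boundary $\frac12(\Delta+\iota^*\Delta)$.

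In characteristic $p>3$, the local ring $R'$ of $x'$ is a direct summand of the local ring $R$ of $x$, so it is F-pure by Theorem \ref{char p}. As $R'\subset R$ is \'etale in codimension one, Lemma \ref{duality} shows that every $p^{-e}$-linear map of $R'$ extends to $R$. By Theorem \ref{char p} again, such a map preserves the maximal ideal of $R'$. The construction is defined over $\Z[1/6]$ and commutes with reduction modulo all large primes. This proves property (3).

It remains to prove rationality. The variety $Y/\iota$ has quotient singularities, which are rational. So it suffices to show that $(R^j\pi_*\O_Y)^\iota=0$ for $j>0$, and only $j=1$ needs an argument. By Remark \ref{ideal}, for $r\ge1$ the sheaf $I^r/I^{r+1}$ is a quotient of a sum of line bundles having positive degree on every $C_i$. Since $\omega_C\cong\O_C$, it follows that $H^1(C,I^r/I^{r+1})=0$. The theorem on formal functions now gives
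$$R^1\pi_*\O_Y\cong H^1(C,\O_C).$$
The right side is the first cohomology of the dual graph of $C$, which is a circle. Since $\iota(C_i)=C_{1-i}$, the involution reverses the orientation of this circle and acts by $-1$. Hence the invariant part is zero.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Take Example \ref{ex3} when $d=3$ and Example \ref{ex4} when $d\ge4$. These are isolated singularities defined over $\Q$ with $\gamma\notin\Q[t]$. By Theorem \ref{char 0}, they are not rational and have properties (1) and (2). Their reductions modulo large primes are the same examples in characteristic $p$, so (3) follows from Theorem \ref{char p}. The rational examples are given by Proposition \ref{rational}.
\end{proof}

\begin{rmk}
The bound $d\ge3$ is optimal. On a normal surface, $A_X$ is the log discrepancy defined by Mumford's numerical pullback (see \cite{BFFU}), and a numerically log terminal surface singularity is log terminal (see \cite[\S4.1]{KM}). We do not know whether there is a three-dimensional rational singularity with properties (1) and (2).
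\end{rmk}

\end{document}
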